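\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp visiting probabilities in $\Z^4$]{Sharp asymptotics for the visiting probability of critical branching random walk in $\Z^4$ with square integrable jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the probability that a critical branching random walk in $\Z^4$ visits a distant point $a$, assuming only second moments. Besides the known term of order $1/(|a|^2\log|a|)$, there is an explicit term caused by one long jump. This gives the optimal moment condition on the jumps for the bound $C/(|a|^2\log|a|)$. Under $2+\epsilon$ moments we also find all the logarithmic corrections, with a polynomially small relative error.
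\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\theta$ be probability measures on $\N=\{0,1,\dots\}$ and on $\Z^d$. The branching random walk $\cS$ starts from one particle at the origin. In each generation every particle is replaced by a number of children with law $\mu$, and every child is displaced from its parent by a jump with law $\theta$, all choices being independent. We always take $\mu$ critical (of mean one) and nondegenerate ($\mu(1)<1$), and write $\sigma^2\in(0,\infty]$ for its variance. We call $\theta$ \emph{admissible} if it has mean zero and finite second moment, and its support generates $\Z^d$. Its covariance matrix is denoted by $Q$, and $\|x\|=(x\cdot Q^{-1}x)^{1/2}$. The notation $f\preceq g$ means $f\le Cg$ for a constant $C$ depending only on $\mu$, $\theta$ and the finite target set under discussion; $f\asymp g$ means $f\preceq g\preceq f$.

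Under suitable moment assumptions, the probability of visiting a distant point $a$ is asymptotic to a multiple of $\|a\|^{-2}$ for $d\le3$ (Le Gall and Lin \cite{LL}) and of $\|a\|^{2-d}$ for $d\ge5$ (Zhu \cite{Z1}). In the critical dimension $d=4$, Zhu \cite{Z0} proved
\begin{equation}\label{old1}
P(\cS\text{ visits }a)\preceq \frac1{|a|^2\log|a|}
\end{equation}
for every $\mu$, when $\theta$ has a finite fifth moment. Later, for $\sigma^2<\infty$ and $\theta$ with an exponential moment, it was shown in \cite[Theorem 1.1]{Z3} that
\begin{equation}\label{old2}
P(\cS\text{ visits }a+K)\sim\frac{2}{\sigma^2\|a\|^2\log\|a\|}
\end{equation}
for every finite nonempty $K\subset\Z^4$ (the norm used there is half of ours). This is the form in which the result is used in recent work such as \cite{CL}. Finer information is available for branching Brownian motion hitting a ball, a rotationally invariant problem for which Berestycki, Hutchcroft and Jego \cite{BHJ} obtained an expansion to all orders.

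We treat every admissible $\theta$ on $\Z^4$. In this generality \eqref{old1} and \eqref{old2} can fail, and the missing term is
\[
J(a)=\sum_{z:\ \|a-z\|\le\|a\|/2}\theta(z)\,\log\frac{\log\|a\|}{\log(e+\|a-z\|)},\qquad \|a\|\ge 2e .
\]
Here is the main theorem.

\begin{theorem}\label{main}
Let $\mu$ be critical and nondegenerate, let $\theta$ be admissible on $\Z^4$, and let $K\subset\Z^4$ be finite and nonempty. Then, as $|a|\to\infty$,
\begin{equation}\label{maineq}
P(\cS\text{ visits }a+K)=\Big(\frac2{\sigma^2}+o(1)\Big)\Big(\frac1{\|a\|^2\log\|a\|}+J(a)\Big),
\end{equation}
where $2/\sigma^2=0$ if $\sigma^2=\infty$.
\end{theorem}

\begin{cor}\label{cor}
Let $\theta$ be admissible on $\Z^4$.
\begin{enumerate}
\item[(i)] If $\sigma^2<\infty$, then \eqref{old1} holds if and only if $J(a)|a|^2\log|a|$ is bounded, and \eqref{old2} holds if and only if this quantity tends to $0$.
\item[(ii)] If $\sum_{|z|\ge3}\theta(z)|z|^2\log|z|\log\log|z|<\infty$, then for every $\sigma^2\in(0,\infty]$,
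\[
\|a\|^2\log\|a\|\;P(\cS\text{ visits }a+K)\longrightarrow 2/\sigma^2 .
\]
\item[(iii)] For every nonnegative function $\Phi(r)=o(r^2\log r\log\log r)$ there is an admissible $\theta$ with $\sum\theta(z)\Phi(|z|)<\infty$ for which \eqref{old1} fails whenever $\sigma^2<\infty$.
\end{enumerate}
\end{cor}

With slightly more than two moments we can go beyond the leading term. Let $V$ be the solution near $+\infty$ of
\begin{equation}\label{ode}
V''-2V'=2V^2
\end{equation}
with $1/V(t)=t-\log t+o(1)$. Its existence and uniqueness are shown in Section 3.

\begin{theorem}\label{second}
In the setting of Theorem \ref{main}, suppose that $\mu$ and $\theta$ have finite moments of order $2+\epsilon$ for some $\epsilon>0$. There are $\delta>0$ and $c_K\in\R$ such that
\begin{equation}\label{exp1}
P(\cS\text{ visits }a+K)=\frac{2}{\sigma^2\|a\|^2}\,V(\log\|a\|-c_K)+O(|a|^{-2-\delta}).
\end{equation}
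In particular,
\[
P(\cS\text{ visits }a+K)=\frac{2}{\sigma^2\|a\|^2\big(\log\|a\|-\log\log\|a\|-c_K+o(1)\big)}.
\]
The map $K\mapsto c_K$ is translation invariant and nondecreasing, and $c_{K\cup K'}+c_{K\cap K'}\le c_K+c_{K'}$ when $K\cap K'\neq\emptyset$. Moreover $c_{K\cup\{b\}}>c_K$ for all but finitely many $b$.
\end{theorem}

\begin{remark}
Corollary \ref{cor}(ii) contains both \eqref{old1} and \eqref{old2}. For $\sigma^2=\infty$ it improves \eqref{old1} to $o(1/(|a|^2\log|a|))$; we do not identify the exact order in that case. Visiting probabilities for stable offspring laws are studied in \cite{A}.
\end{remark}

\begin{remark}
Theorem \ref{second} is a lattice counterpart of the four-dimensional expansion in \cite{BHJ}. To our knowledge it is new even for binary branching with nearest neighbor jumps. The number $c_K$ plays the part that the branching capacity of \cite{Z1} plays for $d\ge5$.
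\end{remark}

\section{Proof of the main theorem}

We begin with an outline. The proofs in \cite{Z0,Z3} study the ancestral line of the first visiting particle. We work instead with the nonlinear equation for the visiting probability $u$, a discrete version of the equation $\Delta u=u^2$ that governs the hitting probabilities of super-Brownian motion \cite{DIP}. It shows that $u$ is the potential of a charge $\rho$ of total mass zero, with $\rho\approx-\sigma^2u^2/2$ far away. At distance $2^n$, the function $u$ is close on average to $m_nG$, where $G$ is the Green function and $m_n$ is the enclosed charge. This yields a recursion for $m_n$. Pointwise, $G$ may have peaks at the sites of long jumps, and these produce $J$.

We now fix notation. Put $\jb x=1+\|x\|$, $\omega=2\pi^2\sqrt{\det Q}$ and $\Gamma(x)=1/(\omega\|x\|^2)$. Note that $\int_{\R^4}f(\|x\|)\,dx=\omega\int_0^\infty f(r)r^3dr$. Let
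\[
G=\sum_{n\ge0}\theta^{*n},\qquad F(x)=\|x\|^2G(x),\qquad \nu(z)=\|z\|^2\theta(z).
\]
The measure $\nu$ is finite, so $\bar\nu(r)=\sum_{\|z\|\ge r}\nu(z)$ tends to $0$. For $n\ge1$ let $B_n=\{x\in\Z^4:\|x\|\le2^n\}$, $A_1=B_1$, $A_{n+1}=B_{n+1}\setminus B_n$, and
\[
[f]_{n,q}=\Big(16^{-n}\sum_{x\in A_n}|f(x)|^q\Big)^{1/q}.
\]
We have $[f]_{n,q}\preceq[f]_{n,q'}$ for $1\le q\le q'$. If $x\in A_n$, $y\in A_k$ and $|n-k|\ge2$, then $\jb{x-y}\asymp2^{\max(n,k)}$. Since $\sum_{x\in B_n}\jb{x-z}^{-3}\preceq2^n$, we also have
\begin{equation}\label{elem}
[\jb{\cdot-z}^{-1/2}]_{n,6}\preceq2^{-n/2}\quad\text{uniformly in }z.
\end{equation}

Let $u(x)=P(\cS\text{ visits }x+K)$ and $K_0=-K$. The function $\phi(s)=1-\sum_k\mu(k)(1-s)^k$ is increasing and concave on $[0,1]$, and $(1-\mu(0))s\le\phi(s)\le s$. Conditioning on the first generation gives
\begin{equation}\label{eq}
u=1\ \text{ on }K_0,\qquad u=\phi(\theta*u)\ \text{ off }K_0 .
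\end{equation}
Define
\[
\rho=u-\theta*u,\qquad m_n=\sum_{y\in B_n}\rho(y).
\]
The proof rests on two lemmas. The first concerns only the random walk.

\begin{lemma}\label{green}
There are real functions $L,F_0$ on $\Z^4$ and real numbers $(\lambda_j)_{j\ge0}$, with $F_0(x)\to1/\omega$ as $|x|\to\infty$ and $\lambda_j\to(\log2)/\omega$, such that the following hold.
\begin{enumerate}
\item[(a)] $L=s_n+O(1)$ on $A_n$, where $s_n=\sum_{j<n}\lambda_j$, and for all $x,x'$,
\[
|L(x)-L(x')|\preceq\|x-x'\|^{1/2}\big(\jb x^{-1/2}+\jb{x'}^{-1/2}\big).
\]
\item[(b)] For $x\ne0$ and $\|y\|\le\|x\|/4$,
\[
F(x-y)=F_0(x)+\sum_{\|w\|\le\|x\|/2}\nu(x-w)\big(L(x)-L(w-y)\big)+O\Big(\frac{\|y\|^{1/2}}{\|x\|^{1/2}}\Big).
\]
\item[(c)] $[F-1/\omega]_{n,6}\to0$, and for $y\in A_k$,
\begin{align}
[G(\cdot-y)-G]_{n,6}&\preceq4^{-n}2^{(k-n)/2}&&\text{if }k\le n-3,\label{G1}\\
[G(\cdot-y)]_{n,3/2}+[G(y-\cdot)]_{n,3/2}&\preceq4^{-n}2^{-3(k-n)^+/2}&&\text{for all }k,n.\label{G2}
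\end{align}
\item[(d)] If $\theta$ has a finite moment of order $2+\epsilon$, then $G(x)=\Gamma(x)+O(\|x\|^{-2-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{charge}
Suppose $\sigma^2<\infty$. Then $\rho$ is summable, $\sum\rho=0$, $u=G*\rho$, and
\begin{equation}\label{flux}
m_n\sim\frac{2\omega}{\sigma^2n\log2}.
\end{equation}
Moreover, for every $k\ge1$ and every function $f$,
\begin{equation}\label{H}
\sum_{y\in A_k}|\rho(y)f(y)|\preceq k^{-2}[f]_{k,3/2}.
\end{equation}
\end{lemma}

We first deduce the theorem and its corollary, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\sigma^2<\infty$. Let $x\in A_n$ with $n$ large, put $N=n-3$, and write $u(x)=\sum_y\rho(y)G(x-y)$. By \eqref{H} and \eqref{G2}, the points $y\notin B_N$ contribute $O(\sum_{k>N}k^{-2}4^{-k})=O(n^{-2}4^{-n})$. For $y\in B_N$ we have
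\[
\big|\|x\|^2G(x-y)-F(x-y)\big|\preceq\|x\|\|y\|G(x-y).
\]
By the same two estimates, the sum of the right side against $|\rho(y)|$ over $B_N$ is $O(\sum_{k\le N}k^{-2}2^{(k-n)/2})=O(n^{-2})$. The error term of Lemma \ref{green}(b), summed against $|\rho(y)|$, obeys the same bound. Hence
\begin{equation}\label{dec}
\|x\|^2u(x)=m_NF_0(x)+\sum_{\|w\|\le\|x\|/2}\nu(x-w)\Lambda(w)+O(n^{-2}),
\end{equation}
where
\[
\Lambda(w)=m_N\big(L(x)-L(w)\big)+\sum_{k\le N}\sum_{y\in A_k}\rho(y)\big(L(w)-L(w-y)\big).
\]
By \eqref{flux}, $m_NF_0(x)\sim2/(\sigma^2\log\|x\|)$.

Let $i=i(w)\le n-1$ be such that $w\in A_i$. For $k\le i+1$, Lemma \ref{green}(a) gives $[L(w)-L(w-\cdot)]_{k,3/2}\preceq2^{(k-i)/2}$; here we use $\jb{w-y}\asymp2^i$ if $k\le i-2$, and \eqref{elem} otherwise. By \eqref{H}, these values of $k$ together contribute $O(i^{-2})$ to $\Lambda(w)$. For $k\ge i+2$ and $y\in A_k$ we have $L(w-y)=s_k+O(1)$, so $A_k$ contributes
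\[
(m_{k-1}-m_k)(s_k-s_i)+O(k^{-2}).
\]
For $i<N$, summation by parts gives
\[
m_N(s_N-s_i)+\sum_{k=i+1}^N(m_{k-1}-m_k)(s_k-s_i)=\sum_{j=i}^{N-1}\lambda_jm_j.
\]
Since $m_j=O(1/j)$ and $\lambda_j=O(1)$, we conclude that for all $i\le n-1$,
\[
\Lambda(w)=\sum_{j=i}^{n-1}\lambda_jm_j+O(1/i),\qquad\text{where}\quad\lambda_jm_j\sim\frac2{\sigma^2j}.
\]
On the other hand, $\|x\|^2J(x)=\sum_{\|w\|\le\|x\|/2}\nu(x-w)W(w)$ with
\begin{align*}
W(w)&=\frac{\|x\|^2}{\|x-w\|^2}\log\frac{\log\|x\|}{\log(e+\|w\|)}\\
&=\big(1+O(2^{i-n})\big)\Big(\log\frac ni+O(1/i)\Big)=\log\frac ni+O(1/i),
\end{align*}
because $\log(n/i)\le(n-i)/i$. Thus for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{cmp}
\Big|\Lambda(w)-\frac2{\sigma^2}\log\frac ni\Big|+\Big|W(w)-\log\frac ni\Big|\le\eta\log\frac ni+\frac{C_\eta}i .
\end{equation}
Let $T=2C_\eta/\eta$. For large $n$, the concave function $i\mapsto i\log(n/i)$ is at least $T/2$ at both ends of $[1,n-T]$, hence on the whole interval. For $i>n-T$ we have $1/i\le2/n$. So the right side of \eqref{cmp} is at most $2\eta\log(n/i)+2C_\eta/n$ for all $i\le n-1$.

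Put $\Sigma=\sum_{\|w\|\le\|x\|/2}\nu(x-w)\log(n/i(w))$. The weights $\nu(x-w)$ in this sum have total mass at most $\bar\nu(\|x\|/2)=o(1)$. As $\eta$ is arbitrary,
\begin{align*}
\sum_{\|w\|\le\|x\|/2}\nu(x-w)\Lambda(w)&=(2/\sigma^2+o(1))\Sigma+o(1/n),\\
\|x\|^2J(x)&=(1+o(1))\Sigma+o(1/n).
\end{align*}
Together with \eqref{dec}, this proves \eqref{maineq}.

Now let $\sigma^2=\infty$. Define $\mu_M$ by keeping $\mu$ on $[0,M]$ and moving the remaining mass to two consecutive integers in such a way that the mean is unchanged. Its variance $\sigma_M^2$ is finite and tends to infinity with $M$. Jensen's inequality, applied to the piecewise linear interpolation of the convex sequence $k\mapsto(1-s)^k$, gives $\phi\le\phi_M$ for the corresponding functions. The probabilities of a visit within $n$ generations are obtained by iterating \eqref{eq} from $1_{K_0}$, so $u\le u_M$ by induction. Apply \eqref{maineq} to $\mu_M$ and let $M\to\infty$.
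\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is immediate. For the rest, note that
\[
\theta(a)\log\log\|a\|\le J(a)\le\theta\big(\{z:\|z\|\ge\|a\|/2\}\big)\log\log\|a\|.
\]
Under the assumption of (ii), the right side is $o(1/(|a|^2\log|a|))$. For (iii), choose points $a_k$, $k\ge1$, whose norms $r_k=|a_k|\ge3$ increase so fast that $p_k=k/(r_k^2\log r_k\log\log r_k)$ satisfies $p_k(r_k^2+\Phi(r_k))\le2^{-k-2}$. Put $\theta(\pm a_k)=p_k$ and spread the remaining mass evenly over the neighbors of $0$. Then $\theta$ is as required, since $J(a_k)r_k^2\log r_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
We use Fourier analysis, as Uchiyama \cite{U} does for Green functions under weak moment conditions. Estimates of the type (d) are known from that work; we include a proof because it comes at no extra cost.

Write $\hat f(\xi)=\sum_xf(x)e^{\mathrm i\xi\cdot x}$ on the torus $[-\pi,\pi]^4$. For admissible $\theta$ it is standard that $\hat\theta\in C^2$, $|\nabla\hat\theta|\preceq|\xi|$, $|1-\hat\theta|\asymp|\xi|^2$, and that $G$ is the inverse transform of the integrable function $\hat G=1/(1-\hat\theta)$. By Taylor's formula,
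\[
\epsilon_N=\sup_{0<|\xi|\le2^{1-N}}|\xi|^2\Big|\hat G(\xi)-\frac2{\xi\cdot Q\xi}\Big|\longrightarrow0 .
\]
Fix a smooth even function $\chi:\R^4\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\chi_0=1-\chi$ and $\chi_j(\xi)=\chi(2^{j-1}\xi)-\chi(2^j\xi)$ for $j\ge1$. Then $G=\sum_{j\ge0}G_j$, where $\hat G_j=\chi_j\hat G$.

Multiplication by $\|x\|^2$ corresponds to the operator $\mathcal D=-\nabla\cdot Q^{-1}\nabla$, and $\mathcal D\hat\theta=\hat\nu$. Computing $\mathcal D(\chi_j\hat G)$, we find
\begin{equation}\label{piece}
\|x\|^2G_j(x)=\nu*\ell_j(x)+r_j(x),
\end{equation}
where $\hat\ell_j=\chi_j\hat G^2$ and
\[
\hat r_j=-2\chi_j\hat G^3\,\nabla\hat\theta\cdot Q^{-1}\nabla\hat\theta-2\hat G^2\,\nabla\chi_j\cdot Q^{-1}\nabla\hat\theta+\hat G\,\mathcal D\chi_j .
\]
Let $f_j$ stand for $\ell_j$ or $r_j$. The function $\hat f_j$ is $C^1$ on the torus and supported where $|\xi|\asymp2^{-j}$, with $|\hat f_j|\preceq2^{4j}$ and $|\nabla\hat f_j|\preceq2^{5j}$. Estimating the inversion integral directly, or after one integration by parts, gives
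\begin{equation}\label{f1}
|f_j(x)|\preceq\min(1,2^j/\jb x).
\end{equation}
Apply the same argument to $\hat f_j(\xi)(1-e^{\mathrm i\xi\cdot(x-x')})$ and combine the result with \eqref{f1}. With $t=\|x-x'\|$ and $s=\min(\jb x,\jb{x'})$, we get
\begin{equation}\label{f2}
|f_j(x)-f_j(x')|\preceq\min(1,t/2^j)\min(1,2^j/s).
\end{equation}
For $t>0$, the sum over $j$ of the right side is $O(\min(1,t/s)(1+|\log(t/s)|))$. Therefore
\begin{equation}\label{f3}
\sum_j|f_j(x)-f_j(x')|\preceq(t/s)^{1/2}.
\end{equation}

\emph{Parts (a) and (b).} Define $\lambda_j=\ell_j(0)$ and $L(x)=\sum_j(\ell_j(0)-\ell_j(x))$. By scaling and Frullani's integral along rays,
\[
\lambda_j\longrightarrow\frac1{(2\pi)^4}\int_{\R^4}\frac{4(\chi(\xi/2)-\chi(\xi))}{(\xi\cdot Q\xi)^2}\,d\xi=\frac{\log2}\omega .
\]
The first claim of (a) follows from \eqref{f1} for $j<n$ and \eqref{f2} for $j\ge n$. The second is \eqref{f3}. By \eqref{piece} and \eqref{f3},
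\begin{equation}\label{Fdiff}
F(x-y)-F(x)=\sum_w\nu(x-w)\big(L(w)-L(w-y)\big)+O\Big(\frac{\|y\|^{1/2}}{\min(\jb x,\jb{x-y})^{1/2}}\Big).
\end{equation}
If $\|y\|\le\|x\|/4$, then by (a) the terms with $\|w\|>\|x\|/2$ add up to $O((\|y\|/\|x\|)^{1/2})$. This proves (b) with
\[
F_0(x)=F(x)-\sum_{\|w\|\le\|x\|/2}\nu(x-w)\big(L(x)-L(w)\big).
\]

\emph{The limit of $F_0$, and part (d).} Let $x\in A_n$, $n\ge2$ and $0\le N\le n$. The transform of $\sum_{j>N}G_j$ is $\chi(2^N\xi)\hat G(\xi)$. Replace $\hat G$ by $2/(\xi\cdot Q\xi)$, which is the Fourier transform of $\Gamma$ on $\R^4$. This changes the inversion integral by $O(\epsilon_N4^{-N})$. The new integral is the convolution of $\Gamma$ with $2^{-4N}\varphi(2^{-N}\cdot)$, where $\varphi$ is a Schwartz function of integral one, so it equals $\Gamma(x)(1+O(2^{N-n}))$. For $j\le N$ we use \eqref{piece}, and bound $r_j(x)$ and the terms $\ell_j(w)$ with $\|w\|>\|x\|/2$ by \eqref{f1}. The outcome is
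\[
F(x)=\frac1\omega+\sum_{\|w\|\le\|x\|/2}\nu(x-w)\sum_{j\le N}\ell_j(w)+O\big(2^{N-n}+4^{n-N}\epsilon_N\big).
\]
For $\|w\|\le\|x\|/2$, \eqref{f1} and \eqref{f2} give $L(x)-L(w)=\sum_{j\le N}\ell_j(w)+O(1+n-N)$. Hence
\[
|F_0(x)-1/\omega|\preceq2^{N-n}+4^{n-N}\epsilon_N+(1+n-N)\bar\nu(2^{n-2}).
\]
Letting $n\to\infty$ with $n-N$ fixed, and then $n-N\to\infty$, shows that $F_0\to1/\omega$. In (d) we may assume $\epsilon\le1$. Then $\epsilon_N\preceq2^{-\epsilon N}$ and $\bar\nu(r)\preceq r^{-\epsilon}$. Take $n-N=\lfloor\epsilon n/4\rfloor$, and note that $|F-F_0|\preceq n\bar\nu(2^{n-2})$ on $A_n$ by (a). This proves (d).

\emph{Part (c).} By (a),
\[
|F(x)-F_0(x)|\preceq\jb x^{1/2}\sum_{\|z\|\ge\|x\|/2}\nu(z)\jb{x-z}^{-1/2}.
\]
Minkowski's inequality and \eqref{elem} give $[F-F_0]_{n,6}\preceq\bar\nu(2^{n-2})$ for $n\ge2$, which proves the first claim. Let
\[
\beta(x)=\jb x^{-1/2}+\sum_z\nu(z)\jb{x-z}^{-1/2}.
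\]
In the same way, $[\beta(\pm(\cdot-y))]_{n,6}\preceq2^{-n/2}$ uniformly in $y$. The bound on $F-F_0$ shows that $G(x)\preceq\jb x^{-3/2}\beta(x)$. By \eqref{Fdiff} and (a), $|F(x-y)-F(x)|\preceq\|y\|^{1/2}(\beta(x)+\beta(x-y))$. These two bounds imply
\[
|G(x-y)-G(x)|\preceq\|y\|^{1/2}\|x\|^{-2}\big(\beta(x)+\beta(x-y)\big)\quad\text{for }\|y\|\le\|x\|/4,
\]
and \eqref{G1} follows. If $|k-n|\ge2$, then \eqref{G2} follows from $G\preceq\jb\cdot^{-3/2}\beta$. If $|k-n|\le1$, it follows from $\sum_{B_{n+2}}G^{3/2}\preceq\sum_{j\le n+2}16^j8^{-j}\preceq2^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{charge}]
\emph{Step 1: the total charge.} We have $u(x)\le\sum_{b\in K}G(x+b)$, which tends to $0$ by the Riemann--Lebesgue lemma. Since $s-\phi(s)\sim\sigma^2s^2/2$ as $s\to0$, \eqref{eq} gives
\begin{equation}\label{rho}
\rho\le0\text{ off }K_0,\qquad|\rho|\preceq u^2,\qquad\rho(x)=-\big(\sigma^2/2+o(1)\big)u(x)^2\ \text{ as }|x|\to\infty .
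\end{equation}
In the identity $u-\theta^{*n}*u=\sum_{k<n}\theta^{*k}*\rho$, the term $\theta^{*n}*u$ tends to $0$ pointwise by transience. As $\rho^+$ has finite support, $u=G*\rho$ and the sum converges absolutely.

Let $A\supset K_0$ be finite. For $x\in A$, let $e_A(x)$ be the probability that the $\theta$-walk from $x$ never returns to $A$. By the last exit decomposition, $\sum_{x\in A}e_A(x)G(x-y)=1$ for $y\in A$. Since $\rho\le0$ off $A$,
\[
0\le\sum_{x\in A}e_A(x)u(x)\le\sum_{y\in A}\rho(y).
\]
Thus $\rho\in\ell^1$, and $u\in\ell^2$ by \eqref{rho}. So $\hat u=\hat\rho/(1-\hat\theta)$ is square integrable. Since $\hat\rho$ is continuous and $|\xi|^{-2}$ is not square integrable near $0$, we must have $\sum\rho=\hat\rho(0)=0$. Put $h_n=\sum_{A_n}|\rho|$. Then $m_n=\sum_{k>n}h_k$ for large $n$.

\emph{Step 2: a crude lower bound.} We use the second moment method, as in \cite[Section 5.1]{LL}, but averaged over $A_n$. By Lemma \ref{green}(c), as $n\to\infty$,
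\begin{equation}\label{Gsum}
\sum_{A_n}G\asymp4^n,\qquad[G]_{n,6}\preceq4^{-n},\qquad\sum_{A_n}G^2\longrightarrow\frac{\log2}\omega .
\end{equation}
Let $Z_x$ be the total number of particles at $x$, so that $EZ_x=G(x)$. Sorting pairs of particles by their last common ancestor, and using $\theta*G\le G$, we get
\[
EZ_x^2\le2G(0)G(x)+\sigma^2\sum_yG(x-y)G(y)^2 .
\]
By \eqref{G2} and \eqref{Gsum}, $\sum_{x\in A_n}EZ_x^2\preceq n4^n$. Since $G(x)^2\le P(Z_x>0)EZ_x^2$, the Cauchy--Schwarz inequality gives $\sum_{A_n}P(Z_x>0)\succeq4^n/n$, and then $\sum_{A_n}P(Z_x>0)^2\succeq n^{-2}$. Fix $b\in K$. Then $u(x-b)\ge P(Z_x>0)$, and $A_{n+2}-b$ is disjoint from $B_n$ for large $n$. By \eqref{rho},
\begin{equation}\label{crude}
m_n\succeq n^{-2}\quad\text{for large }n.
\end{equation}

\emph{Step 3: the enclosed charge controls $u$.} For large $n$ and $x\in A_n$, write $u(x)=m_{n-3}G(x)+I_n(x)-H_n(x)$, where
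\begin{align*}
I_n(x)&=\sum_{y\in B_{n-3}}\rho(y)\big(G(x-y)-G(x)\big),\\
H_n(x)&=\sum_{y\notin B_{n-3}}|\rho(y)|G(x-y)\ge0.
\end{align*}
Let $D_n=\sum_{k\le n}2^{(k-n)/2}h_k$ and $M_n=m_n+D_n=\sum_kh_k\min(1,2^{(k-n)/2})$. Then $M_n\to0$ and $M_{n+1}\le M_n\le\sqrt2M_{n+1}$. By \eqref{G1}, $[I_n]_{n,6}\preceq4^{-n}D_n$. Since $0\le u\le m_{n-3}G+|I_n|$ on $A_n$, we obtain
\begin{equation}\label{up}
[u]_{n,6}\preceq4^{-n}M_n,\qquad h_n\preceq16^n[u]_{n,2}^2\preceq M_n^2 .
\end{equation}
In particular $h_{n+1}\le M_n/20$ for large $n$. We also have
\[
D_{n+1}=2^{-1/2}D_n+h_{n+1},\qquad m_{n+1}=m_n-h_{n+1}.
\]
If $m_n<D_n$ held for all large $n$, then $D_{n+1}\le0.81D_n$ eventually. So $m_n$ would decay exponentially, contrary to \eqref{crude}. Hence $D_n\le m_n$ for arbitrarily large $n$. This inequality propagates, because it implies $D_{n+1}\le0.81m_n\le0.9m_n\le m_{n+1}$. Therefore $M_n\le2m_n$ for all large $n$.

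By \eqref{up}, $h_n\preceq m_n^2$, and so $m_{n+1}/m_n\to1$. It follows that $m_k^2\preceq2^{(n-k)/4}m_n^2$ for $n_1\le k\le n$, with $n_1$ fixed. The terms $k<n_1$ of $D_n$ are $O(2^{-n/2})$. Using \eqref{crude} for these, we get $D_n\preceq m_n^2$.

\emph{Step 4: the recursion.} By \eqref{G2},
\[
[H_n]_{n,3/2}\preceq4^{-n}\sum_{k\ge n-2}2^{-3(k-n)^+/2}h_k\preceq4^{-n}m_n^2.
\]
Thus $[u-m_{n-3}G]_{n,3/2}\preceq4^{-n}m_n^2$, while $[u-m_{n-3}G]_{n,6}\preceq4^{-n}m_n$ by \eqref{up}. H\"older's inequality yields $[u-m_{n-3}G]_{n,2}\preceq4^{-n}m_n^{5/3}$. By \eqref{Gsum}, $\sum_{A_n}u^2\sim m_n^2(\log2)/\omega$. Now \eqref{rho} gives
\[
\frac1{m_n}-\frac1{m_{n-1}}=\frac{h_n}{m_nm_{n-1}}\longrightarrow\frac{\sigma^2\log2}{2\omega},
\]
which proves \eqref{flux}. Finally $[\rho]_{k,3}\preceq[u]_{k,6}^2\preceq16^{-k}k^{-2}$, and \eqref{H} follows from H\"older's inequality.
\end{proof}

\section{Proof of the expansion}

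In this section the assumptions of Theorem \ref{second} hold, with $\epsilon\le1$. The idea is to show that $u$ is radial up to a polynomially small error. The problem then reduces to \eqref{ode}, which is the radial form of the equation studied in \cite{BHJ}, written in a logarithmic variable. Define
\[
\mathcal Tv(t)=\int_t^\infty\big(1-e^{2(t-s)}\big)v(s)^2\,ds .
\]
Again there are two lemmas.

\begin{lemma}\label{radial}
There are $\delta\in(0,1)$ and a measurable function $v$ with $v(t)\sim1/t$ such that, as $|x|\to\infty$ and $t\to\infty$,
\[
u(x)=\frac{2\,v(\log\|x\|)}{\sigma^2\|x\|^2}+O(\|x\|^{-2-\delta}),\qquad v(t)=\mathcal Tv(t)+O(e^{-\delta t}).
\]
\end{lemma}

\begin{lemma}\label{odelem}
Let $U$ be a positive solution of \eqref{ode} near $+\infty$ with $U(t)\to0$. Then $U'(t)\sim-t^{-2}$ and $1/U(t)=t-\log t-c+o(1)$ for some $c\in\R$. Any two such solutions agree near $+\infty$ after a translation.
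\end{lemma}

\begin{proof}[Proof of Theorem \ref{second}]
Choose $C$ with $|v-\mathcal Tv|\le Ce^{-\delta t}$ for large $t$. Consider the measurable functions $U$ on $[t_0,\infty)$ with $|U-v|\le2Ce^{-\delta t}$. They form a complete space for the distance $\sup_te^{\delta t}|U_1-U_2|$. On this space $\mathcal T$ has Lipschitz constant at most $2\delta^{-1}\sup_{t\ge t_0}(|v(t)|+2Ce^{-\delta t})$, which is less than $1/2$ for large $t_0$. So $\mathcal T$ maps the space into itself and has a fixed point $U$, and $U(t)\sim1/t$. Differentiating $U=\mathcal TU$ twice shows that $U$ solves \eqref{ode}. By Lemma \ref{odelem}, $V$ exists, is unique near $+\infty$, and $U=V(\cdot-c_K)$ for some $c_K$. With Lemma \ref{radial}, this proves \eqref{exp1}.

Write $u_K$ for $u$. By \eqref{exp1} and $V'(t)\sim-t^{-2}$,
\[
u_{K'}(x)-u_K(x)=\frac{2(c_{K'}-c_K)+o(1)}{\sigma^2\|x\|^2(\log\|x\|)^2}.
\]
So $c_K$ inherits monotonicity from $u_K$. In the same way, the inequality $u_{K\cup K'}+u_{K\cap K'}\le u_K+u_{K'}$ passes to the constants. Translation invariance holds because a fixed shift of $a$ changes the main term of \eqref{exp1} by $O(|a|^{-3})$.

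It remains to prove the strict inequality. Fix distinct points $z_1,z_2$ in the support of $\theta$ and let $K^*=K_0\cup(K_0+z_1)\cup(K_0+z_2)$. All but finitely many $b$ satisfy $\sum_{y\in K^*}G(y-b)\le G(0)/2$, which forces $b\notin K^*$. Fix such a $b$, and let $\tilde u=u_{K\cup\{-b\}}$ and $f=\tilde u-u\ge0$. Constants may now depend on $b$. Note that $f(b)\ge\mu(0)>0$.

Let $x\notin K^*\cup\{b\}$. One of $x-z_1$, $x-z_2$ lies outside $K_0\cup\{b\}$, and there $\tilde u\le1-\mu(0)$. So $\theta*\tilde u(x)\le1-c$ for a constant $c>0$. On $[0,1-c]$ we have $\phi'(s)\ge e^{-Cs}$, and $\theta*\tilde u\preceq\tilde u$. By \eqref{eq} and concavity,
\[
f(x)\ge\phi'(\theta*\tilde u(x))\,\theta*f(x)\ge e^{-C\tilde u(x)}\,\theta*f(x).
\]
Let $Y$ be the walk from $x$ with step law $\theta(-\,\cdot)$. Let $\tau$ be its hitting time of $b$, and let $\mathcal E$ be the event that it hits $b$ before $K^*$. Iterating the last inequality gives
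\[
f(x)\ge\mu(0)\,E\Big[\exp\Big(-C\sum_{i<\tau}\tilde u(Y_i)\Big);\mathcal E\Big].
\]
By Lemma \ref{green}(d), the choice of $b$ and Corollary \ref{cor}(ii), for large $x$ we have
\begin{gather*}
P(\mathcal E)\ge\frac{G(x-b)}{G(0)}-\sum_{y\in K^*}\frac{G(x-y)G(y-b)}{G(0)^2}\succeq\|x\|^{-2},\\
E\Big[\sum_{i<\tau}\tilde u(Y_i);\mathcal E\Big]\le\sum_yG(x-y)\tilde u(y)G(y-b)\preceq\|x\|^{-2}\log\log\|x\| .
\end{gather*}
Jensen's inequality under $P(\cdot\,|\,\mathcal E)$ gives $f(x)\succeq\|x\|^{-2}(\log\|x\|)^{-C}$. If $c_{K\cup\{-b\}}=c_K$, this contradicts \eqref{exp1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{radial}]
Take $\delta\in(0,\epsilon)$ as in Lemma \ref{green}(d). By Corollary \ref{cor}(ii), $u(x)\sim2/(\sigma^2\|x\|^2\log\|x\|)$. Since
\[
|\phi''(s)+\sigma^2|\le\sum_kk^2\mu(k)\min(1,ks)\preceq s^\epsilon,
\]
we have $s-\phi(s)=\sigma^2s^2/2+O(s^{2+\epsilon})$. So \eqref{eq} gives
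\begin{equation}\label{c1}
\rho(x)=-\tfrac12\sigma^2u(x)^2+O(\jb x^{-4-\delta}).
\end{equation}
Extend $u$ and $\rho$ to $\R^4$ by making them constant on the cubes $x+[-\frac12,\frac12)^4$. Then \eqref{c1} holds on $\R^4$, and $\int\rho=0$. In $u=G*\rho$, replace each value of $G$ by the integral of $\Gamma$ over the corresponding cube. By Lemma \ref{green}(d) the total error is $O(\sum_y|\rho(y)|\jb{x-y}^{-2-\delta})$. This is $O(\jb x^{-2-\delta})$: use $|\rho(y)|\preceq\jb x^{-4}$ when $\|x-y\|\le\|x\|/2$, and $\rho\in\ell^1$ otherwise. Thus
\begin{equation}\label{c2}
u(x)=\int_{\R^4}\Gamma(x-y)\rho(y)\,dy+O(\jb x^{-2-\delta}),\qquad x\in\R^4 .
\end{equation}

Let $R$ be a linear isometry of $\|\cdot\|$, and put $f=u-u\circ R$ and $g=\rho-\rho\circ R$. The constants below do not depend on $R$. Since $g$ has integral zero on every ball $\{\|y\|\le r\}$, \eqref{c2} gives
\[
f(x)=\int\kappa(x,y)g(y)\,dy+O(\|x\|^{-2-\delta}),\qquad\kappa(x,y)=\Gamma(x-y)-\Gamma(x)1_{\{\|y\|\le\|x\|\}}.
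\]
By scaling, $\int|\kappa(x,y)|\,\|y\|^{-4-s}dy=C_s\|x\|^{-2-s}$. Here $C_s<\infty$ for $s\in\{0,\delta\}$, because $\kappa(x,y)=O(\|y\|)$ as $y\to0$ and $\delta<1$. By \eqref{c1} and $u(y)=o(\|y\|^{-2})$, for each $\eta>0$ there is $C'_\eta$ such that
\[
|g(y)|\le\eta\|y\|^{-2}|f(y)|+C'_\eta\|y\|^{-4-\delta}\quad\text{for all }y\ne0.
\]
Fix $\eta$ with $\eta\max(C_0,C_\delta)\le1/2$. Then there is a constant $C$ with the following property: if $|f(x)|\le\alpha\|x\|^{-2}+\alpha'\|x\|^{-2-\delta}$ for all $x\neq0$, the same bound holds with $(\alpha,\alpha')$ replaced by $(\alpha/2,\alpha'/2+C)$. Such a bound holds initially with $\alpha'=0$. Iterating gives $|f(x)|\le2C\|x\|^{-2-\delta}$.

Let $\bar u(\|x\|)$ be the average of $u(Rx)$ over $R$ with respect to Haar measure. We have shown that $u(x)=\bar u(\|x\|)+O(\|x\|^{-2-\delta})$. By Newton's theorem, the average of $\Gamma(Rx-y)$ is $1/(\omega\max(\|x\|,\|y\|)^2)$. Average \eqref{c2}, and use first $\int\rho=0$ and then \eqref{c1}:
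\begin{align*}
r^2\bar u(r)&=-\frac1\omega\int_{\|y\|>r}\Big(1-\frac{r^2}{\|y\|^2}\Big)\rho(y)\,dy+O(r^{-\delta})\\
&=\frac{\sigma^2}2\int_r^\infty\Big(1-\frac{r^2}{q^2}\Big)\bar u(q)^2q^3\,dq+O(r^{-\delta}).
\end{align*}
The function $v(t)=\frac12\sigma^2e^{2t}\bar u(e^t)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{odelem}]
The equation reads $(e^{-2t}U')'=2e^{-2t}U^2$. As $U$ is bounded, this gives
\begin{equation}\label{Up}
U'(t)=-2\int_0^\infty e^{-2r}U(t+r)^2\,dr .
\end{equation}
So $U$ is strictly decreasing and $|U'|\le U^2$. Hence $U(t+r)^2=U(t)^2+O(rU(t)^3)$, and \eqref{Up} gives $U'=-U^2+O(U^3)$. This in turn gives
\[
U(t+r)^2=U(t)^2-2rU(t)^3+O\big((1+r)^2U(t)^4\big),
\]
and then $U'=-U^2+U^3+O(U^4)$. Equivalently, $(1/U)'=1-U+O(U^2)$. Integrating, we obtain first $1/U\sim t$, then $1/U=t+O(\log t)$, and finally $1/U=t-\log t-c+o(1)$.

Given two solutions $U_1,U_2$, write $U_i'=-p_i(U_i)$. On some interval $(0,w_0)$ the functions $p_i$ are positive and satisfy $p_i(0+)=0$ and $p_i'(w)=2w^2/p_i(w)-2$. Therefore
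\[
(p_1-p_2)'=-\frac{2w^2}{p_1p_2}(p_1-p_2).
\]
So $|p_1-p_2|$ is nonincreasing and tends to $0$ at $0+$, which forces $p_1=p_2$. The two solutions thus satisfy the same autonomous first order equation near $+\infty$, and they are translates of each other.
\end{proof}

\end{document}
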